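\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cc}{\mathfrak{C}}
\newcommand{\cone}[1]{\langle #1\rangle}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\Ls}{\vec L^{\vec s}}
\newcommand{\Mr}{\vec M^{\vec r}}

\begin{document}

\title[A short proof of the Non-holomorphicity Theorem]{A short proof of the Non-holomorphicity Theorem for meromorphic germs with linear poles}
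\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Non-holomorphicity Theorem of Guo, Paycha and Zhang says that no nontrivial linear combination of a projectively properly positioned family of polar germs is holomorphic. We give a short proof, which treats cones of all dimensions, poles of all orders and all numerators at once. A relation among polar germs produces a distribution supported on the union of their cones and annihilated by a product of directional derivatives. Since the union contains no line, the distribution is zero. Since the cones meet along faces, the relation is then trivial. We also derive the existence and uniqueness of Laurent expansions and the gradings of the space of meromorphic germs with linear poles.
\end{abstract}

\subjclass[2020]{32A20, 52A20, 46F10}
\keywords{meromorphic germs, convex cones, Laurent expansions, fundamental solutions}

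\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the foundations of the multivariate Laurent theory of Guo, Paycha and Zhang~\cite{GPZ}.

In one variable, a meromorphic germ at zero is a holomorphic germ plus a linear combination of the fractions $z^{-s}$, $s\geq 1$. This expansion is unique because no nontrivial combination of these fractions is holomorphic. For germs in several variables with linear poles, the role of $z^{-s}$ is played in~\cite{GPZ} by the polar germs
$$\frac{h(\ell_1,\cdots,\ell_m)}{L_1^{s_1}\cdots L_n^{s_n}},$$
where the linear forms $L_j$ are independent and the $\ell_i$ are orthogonal to them. Polar germs satisfy many linear relations, and these are controlled by the supporting cones $\cone{L_1,\cdots,L_n}$. The theory rests on two results.
\begin{enumerate}
\item If the supporting cones meet along faces, their union contains no line, and no two denominators are proportional, then no nontrivial combination of the polar germs is holomorphic. This is the main theorem of~\cite{GPZ}, the Non-holomorphicity Theorem~\cite[Theorem~3.6]{GPZ}.
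\item Every germ with linear poles is the sum of such a family and a holomorphic germ~\cite[Theorem~4.15]{GPZ}.
\end{enumerate}

The original proof of (a) has four stages. The linear independence of fractions with simple poles and a common span is obtained from an earlier paper~\cite[Lemma~3.5]{GPZ1}. A generic specialization splits any relation according to the span and the degree of the denominators~\cite[Lemma~3.4]{GPZ}. An induction on the degree then handles multiple poles~\cite[Proposition~3.5]{GPZ}, and a second specialization removes the numerators.

The proof given here needs none of these stages. We read each linear form as a directional derivative, and each fraction $1/(L_1^{s_1}\cdots L_n^{s_n})$ as the fundamental solution of $\partial_{L_1}^{s_1}\cdots\partial_{L_n}^{s_n}$ supported on $\cone{L_1,\cdots,L_n}$ (Lemma~\ref{lem:fund}). After clearing denominators, a relation among polar germs says that a certain distribution is annihilated by a product of directional derivatives. Such a distribution is zero unless its support contains an affine line (Lemma~\ref{lem:line}). Looking near one point of a cone of largest dimension finishes the proof (Theorem~\ref{thm:main}). From distribution theory we use only the basic properties of derivatives and supports~\cite[Chapters~II and~III]{Ho}.

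The correspondence between fractions and distributions on cones is well known. The fundamental solutions above are multivariate truncated powers in the sense of Dahmen~\cite{Da}. Following Jeffrey and Kirwan, Brion and Vergne~\cite[Section~5]{BrV} relate fractions to piecewise polynomial functions by the Laplace transform. Closest to our approach is the work of De Concini and Procesi~\cite{dCP}, where the Laplace transform identifies the rational functions with poles on an arrangement with a module of distributions supported on cones. These Laplace transforms require the generators of all the cones to lie in one open half-space. The same is true of the independence lemma for simple fractions of Akopyan, B\'ar\'any and Robins~\cite[Lemma~5]{ABR}, which is proved by induction on the dimension. The hypothesis on the cones in (a) is weaker (Example~\ref{ex:three}). Our contribution is to observe that the elementary Lemma~\ref{lem:line} can replace the injectivity of the Laplace transform, and that it asks for exactly the hypothesis available in (a).

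Section~\ref{sec:germs} recalls the definitions, and Section~\ref{sec:nonholo} contains the whole proof of (a). For completeness, Section~\ref{sec:laurent} proves (b) and the uniqueness of Laurent expansions. There we follow the plan of~\cite{GPZ}, with a change of variables in an integral taking the place of the subdivision operators. Section~\ref{sec:grading} deduces the gradings and the splitting into holomorphic and polar parts. No result of~\cite{GPZ} or~\cite{GPZ1} is assumed.

We fix a subfield $\F$ of $\R$. Statements of~\cite{GPZ} are numbered as in its arXiv version.

\section{Polar germs and their supporting cones}
\label{sec:germs}

The notions in this section are those of~\cite{GPZ}. That paper works in an increasing union of finite dimensional lattice spaces. Any expansion or linear relation involves finitely many germs and so takes place in one of these spaces. It is therefore enough to consider a single one.

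\subsection{Polar germs}

Let $V=\R^k$, and let $Q$ be an inner product on $V$ that takes values in $\F$ on $V_\F:=\F^k$. Vectors of $V$ are regarded as linear forms on $V^*\otimes\C$. Let $\calm_{\F,+}$ be the space of holomorphic germs at $0\in V^*\otimes\C$ with Taylor coefficients in $\F$. The space $\calm_\F$ of {\bf meromorphic germs with linear poles} consists of the quotients of such germs by products of nonzero vectors of $V_\F$.

\begin{defn}
Let $L_1,\cdots,L_n\in V_\F$, $n\geq 1$, be linearly independent, with real span $\lin(\vec L)$. For positive integers $s_1,\cdots,s_n$, put $\Ls:=L_1^{s_1}\cdots L_n^{s_n}$ and $|\vec s|:=s_1+\cdots+s_n$.
\begin{enumerate}
\item The germ $1/\Ls$ is called a {\bf simplicial fraction}.
\item A {\bf polar germ} is a germ $h(\ell_1,\cdots,\ell_m)/\Ls$, where $\ell_1,\cdots,\ell_m\in V_\F$ are linearly independent and orthogonal to $\lin(\vec L)$, and $h$ is a nonzero holomorphic germ with Taylor coefficients in $\F$.
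\end{enumerate}
\end{defn}

After a linear substitution in $h$, we may take for $\ell_1,\cdots,\ell_m$ any basis of $\lin(\vec L)^\perp$ contained in $V_\F$.

\subsection{Properly positioned families}

By a {\bf cone} we mean a closed set of the form $\cone{v_1,\cdots,v_n}:=\R_{\geq0}v_1+\cdots+\R_{\geq0}v_n$. It is an {\bf $\F$-cone} if the $v_j$ can be chosen in $V_\F$, and it is {\bf simplicial} if they can be chosen linearly independent. Independent generators are unique up to order and positive factors, and their subsets generate the faces of the cone.

\begin{defn}
\begin{enumerate}
\item The {\bf supporting cones} of a polar germ with denominator $\Ls$ are the cones $\cone{\pm L_1,\cdots,\pm L_n}$. The germ is {\bf supported on} a family of cones if one of its supporting cones belongs to the family.
\item A family of cones is {\bf properly positioned} if any two of them intersect in a common face and their union contains no line through the origin.
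\item A family of polar germs is {\bf projectively properly positioned} if its members are supported on one properly positioned family of cones and no two of their denominators are proportional.
\end{enumerate}
\end{defn}

Constants can be moved from the denominator of a polar germ to its numerator. So once a supporting cone has been chosen, the denominator can be written as a monomial in any independent generators of that cone taken from $V_\F$.

\section{A distributional proof of non-holomorphicity}
\label{sec:nonholo}

We establish two facts about distributions in Section~\ref{ss:dist} and combine them in Section~\ref{ss:main}.

\subsection{Distributions supported on cones}
\label{ss:dist}

For $v\in V$, let $\partial_v$ be the derivative on $V$ in the direction $v$. A polynomial $q$ on $V^*\otimes\C$ is a polynomial in vectors of $V$. Substituting $\partial_v$ for each vector $v$ turns it into a differential operator $q(\partial)$ on $V$, and $q\mapsto q(\partial)$ is a ring homomorphism. These operators act on distributions by $(q(\partial)T)(\phi)=T(q(-\partial)\phi)$ for $\phi\in C_c^\infty(V)$, and they do not enlarge supports. We write $\delta$ for the distribution $\phi\mapsto\phi(0)$.

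\begin{defn}
The {\bf truncated power} of a simplicial fraction $1/\Ls$ is the distribution
$$E_{\vec L,\vec s}(\phi):=\int_{\R_{\geq0}^n}\mu_{\vec s}(x)\,\phi(x_1L_1+\cdots+x_nL_n)\,dx,
\quad\text{where}\quad \mu_{\vec s}(x):=\prod_{j=1}^n\frac{x_j^{s_j-1}}{(s_j-1)!}.$$
\end{defn}

The integrand has compact support since the $L_j$ are independent. Clearly $E_{\vec L,\vec s}$ is supported in $\cone{L_1,\cdots,L_n}$.

\begin{lemma}
\label{lem:fund}
We have $\Ls(\partial)\,E_{\vec L,\vec s}=\delta$.
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\R)$ and $s\geq1$, integration by parts gives
$$\int_0^\infty\frac{x^{s-1}}{(s-1)!}\Big(-\frac{d}{dx}\Big)^{s}g(x)\,dx=g(0).$$
Apply this in each variable to $\phi(x_1L_1+\cdots+x_nL_n)$, noting that $\partial_{L_j}$ becomes $\partial/\partial x_j$.
\end{proof}

\begin{lemma}
\label{lem:line}
Let $K$ be a finite union of cones that contains no line through the origin, and let $P$ be a product of nonzero vectors of $V$. If a distribution $T$ is supported in $K$ and $P(\partial)T=0$, then $T=0$.
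\end{lemma}

\begin{proof}
All derivatives of $T$ are supported in $K$, so we can cancel the factors of $P$ one at a time and assume $P=v$. For any test function $\phi$,
$$\frac{d}{dt}\,T\big(\phi(\,\cdot+tv)\big)=-(\partial_vT)\big(\phi(\,\cdot+tv)\big)=0.$$
Thus $T$, and hence its support, is invariant under translation by $\R v$. If the support contained a point $x$, then $(x\pm tv)/t$ would lie in $K$ for all $t>0$. As $K$ is closed, letting $t\to\infty$ would give $\pm v\in K$ and so $\R v\subseteq K$. Therefore the support is empty.
\end{proof}

\subsection{The Non-holomorphicity Theorem}
\label{ss:main}

We can now prove~\cite[Theorem~3.6]{GPZ}.

\begin{theorem}[{\bf Non-holomorphicity Theorem}]
\label{thm:main}
Let $S_1,\cdots,S_N$ be a projectively properly positioned family of polar germs, and let $a_1,\cdots,a_N\in\F$. If $\sum_ia_iS_i$ is holomorphic, then $a_1=\cdots=a_N=0$.
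\end{theorem}

\begin{proof}
Suppose not. Discard the terms with $a_i=0$ and choose properly positioned supporting cones $C_i$ for the others. Fix independent generators for each cone that occurs, and write $a_iS_i=h_i/D_i$, where $D_i$ is a monomial in the generators of $C_i$. Let $h_0$ be the holomorphic sum and let $P:=\prod_iD_i$. Then
\begin{equation}
\label{eq:cleared}
\sum_{i\geq1}h_i\,\frac{P}{D_i}-h_0P=0.
\end{equation}
Taking the homogeneous part of a given degree in Eq.~\eqref{eq:cleared} replaces each $h_i$, $i\geq 0$, by one of its homogeneous Taylor components or by zero. Choose a degree in which some term with $i\geq1$ survives, and discard those that do not. We may thus assume that all the $h_i$ are polynomials, and we still have $h_i\neq0$ for $i\geq1$.

Let $E_i$ be the truncated power of $1/D_i$ on $C_i$, and put
$$T:=\sum_{i\geq1}h_i(\partial)E_i-h_0(\partial)\delta.$$
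This distribution is supported in $\bigcup_iC_i$. By Lemma~\ref{lem:fund} and Eq.~\eqref{eq:cleared},
$$P(\partial)T=\Big(\sum_{i\geq1}h_i\,\frac{P}{D_i}-h_0P\Big)(\partial)\,\delta=0.$$
Hence $T=0$ by Lemma~\ref{lem:line}.

Now let $C$ be one of the $C_i$ of largest dimension, with fixed generators $L_1,\cdots,L_n$, and let $w:=L_1+\cdots+L_n$. If $w\in C_i$, then $C\cap C_i$ is a face of $C$ containing $w$ and so equals $C$. Then $C$ is a face of $C_i$, and $C_i=C$ by maximality. So near $w$ the only terms of $T$ that can be nonzero are those indexed by $J:=\{i\,|\,C_i=C\}$. Fix a basis $\ell_1,\cdots,\ell_m$ of $\lin(\vec L)^\perp$. For $i\in J$ we have
$$D_i=\vec L^{\vec s_i},\qquad h_i=\sum_\alpha c_{i\alpha}\,\ell_1^{\alpha_1}\cdots\ell_m^{\alpha_m},$$
and the exponent vectors $\vec s_i$ are distinct because no two denominators are proportional.

Write the points of $V$ as $\sum_jx_jL_j+\sum_jy_j\ell_j$, so that $\partial_{\ell_j}=\partial/\partial y_j$. Fix a multi-index $\alpha$ and take $\phi=\psi(x)\chi(y)(-y)^\alpha/\alpha!$. Here $\psi$ is any test function supported close to $(1,\cdots,1)$, and $\chi$ is a test function of small support that equals $1$ near $0$. The restriction of $h_i(-\partial)\phi$ to $y=0$ is $c_{i\alpha}\psi$ for $i\in J$, so
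$$0=T(\phi)=\int\Big(\sum_{i\in J}c_{i\alpha}\,\mu_{\vec s_i}(x)\Big)\psi(x)\,dx.$$
Thus the polynomial in parentheses vanishes on an open set and is zero. The $\mu_{\vec s_i}$ are nonzero multiples of distinct monomials, so $c_{i\alpha}=0$ for all $i\in J$. Since $\alpha$ was arbitrary, $h_i=0$ for $i\in J$, a contradiction.
\end{proof}

The following example shows where the two conditions on the cones enter.

\begin{exam}
\label{ex:three}
In $\R^2$, let $L_1=e_1$, $L_2=e_2$ and $L_3=-e_1-e_2$.
\begin{enumerate}
\item In the relation $\frac1{L_1L_2}+\frac1{L_2L_3}+\frac1{L_3L_1}=0$, the three cones meet along faces but cover the plane. Here $T$ is the Lebesgue measure, which is nonzero and is annihilated by every $\partial_v$.
\item In the relation $\frac1{L_1L_2}-\frac1{L_1(L_1+L_2)}-\frac1{L_2(L_1+L_2)}=0$, the union of the cones contains no line and $T=0$. The cones overlap, so the terms of $T$ can cancel.
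\item The rays $\cone{L_1},\cone{L_2},\cone{L_3}$ are properly positioned. They lie in no half-space, and the Laplace integrals of their truncated powers have no common point of convergence. Lemma~\ref{lem:line} applies to their union all the same.
\end{enumerate}
\end{exam}

\section{Laurent expansions}
\label{sec:laurent}

We now turn to the expansion of an arbitrary germ. Its existence comes from the manipulations of fractions in Section~\ref{ss:frac}, and its uniqueness from Theorem~\ref{thm:main}.

\subsection{Partial fractions and subdivisions}
\label{ss:frac}

The first lemma is standard; compare~\cite[Section~2]{BrV} and~\cite[Section~2.2]{GPZ}.

\begin{lemma}
\label{lem:frac}
\begin{enumerate}
\item For nonzero $L_1,\cdots,L_N\in V_\F$, $N\geq1$, the germ $1/(L_1\cdots L_N)$ is an $\F$-linear combination of simplicial fractions.
\item If $1/\Ls$ is a simplicial fraction and $g\in\calm_{\F,+}$, then $g/\Ls$ is the sum of an element of $\calm_{\F,+}$ and finitely many polar germs supported on the faces of $\cone{L_1,\cdots,L_n}$.
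\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a fraction $1/\prod_iL_i^{s_i}$ with $s_i\geq0$ and $\sum_is_i=N$. If the forms that occur in it are dependent, then one of them is an $\F$-linear combination $L_j=\sum_{i<j}c_iL_i$ of earlier ones that occur. Multiplying by $1=\sum_{i<j}c_iL_i/L_j$ gives a combination of fractions of the same kind, each with a larger value of $\sum_ii\,s_i$. This value is at most $N^2$, so the process stops.

(b) Complete $\vec L$ by a basis $\vec\ell$ of $\lin(\vec L)^\perp$ in $V_\F$. Grouping the terms of the Taylor series in these coordinates gives $g=g(0,\vec\ell)+\sum_jL_jg_j$ with $g_j\in\calm_{\F,+}$. The germ $g(0,\vec\ell)/\Ls$ is zero or polar. Each $L_jg_j/\Ls$ is either holomorphic or of the original form, with a denominator of lower degree in some or all of $L_1,\cdots,L_n$. We conclude by induction on $|\vec s|$.
\end{proof}

Fix an ordered basis of $V$. As in~\cite{GPZ}, let $\mathbf P$ consist of $0$ and the vectors whose last nonzero coordinate is positive. This set is closed under nonnegative linear combinations and contains exactly one of $\pm v$ for each $v\neq0$.

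A {\bf fan} is a finite family of cones, none containing a line, that is closed under taking faces and in which any two cones intersect in a common face. We use the barycentric subdivision of a fan~\cite[Chapter~III]{Ew}: if a vector $v_F$ is chosen in the relative interior of each nonzero cone $F$ of the fan, then the cones $\cone{v_{F_1},\cdots,v_{F_q}}$ with $F_1\subsetneq\cdots\subsetneq F_q$, $q\geq 0$, are simplicial and form a fan, and every cone of the original fan is a union of some of them.

\begin{lemma}
\label{lem:subd}
Given finitely many simplicial fractions, there is a fan $\cc$ of simplicial $\F$-cones contained in $\mathbf P$ with the following property. Each given fraction $1/\Ls$ is an $\F$-linear combination of simplicial fractions $1/\Mr$ such that
$$\cone{M_1,\cdots,M_n}\in\cc,\qquad\lin(\vec M)=\lin(\vec L),\qquad|\vec r|=|\vec s|.$$
The family $\cc$ is properly positioned.
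\end{lemma}

\begin{proof}
After changing signs, the cone $\cone{L_1,\cdots,L_n}$ of each given fraction lies in $\mathbf P$. Extend the generators of each such cone to a basis of $V_\F$, and cut $V$ by the coordinate hyperplanes of all these bases. The closed cells form a fan of $\F$-cones, and each given cone is a union of cells. Take a barycentric subdivision with all $v_F$ in $V_\F$, and let $\cc$ consist of its cones that lie in one of the given cones. This fan lies in $\mathbf P$, so it is properly positioned.

For $z\in V^*$ with all $L_j(z)>0$, we have
$$\frac1{\Ls(z)}=\int_{\R_{\geq0}^n}\mu_{\vec s}(x)\,e^{-\sum_jx_jL_j(z)}\,dx.$$
Identify $\R^n_{\geq0}$ with $\cone{L_1,\cdots,L_n}$. Up to sets of measure zero, it is partitioned by the $n$-dimensional cones $\cone{M_1,\cdots,M_n}\in\cc$ that it contains. On each of these, substitute $\sum_jx_jL_j=\sum_ju_jM_j$, that is, $x=Au$ with $A\in\mathrm{GL}_n(\F)$ and $u\in\R_{\geq0}^n$. The polynomial $|\det A|\,\mu_{\vec s}(Au)$ is homogeneous of degree $|\vec s|-n$, so it equals $\sum_{|\vec r|=|\vec s|}b_{\vec r}\,\mu_{\vec r}(u)$ with $b_{\vec r}\in\F$ and all $r_j\geq1$. This cone therefore contributes $\sum_{\vec r}b_{\vec r}/\Mr(z)$ to the integral. The resulting identity of rational functions holds on a nonempty open subset of $V^*$, and hence identically.
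\end{proof}

\subsection{Existence and uniqueness}

\begin{defn}
Let $\cc$ be a properly positioned family of simplicial cones. A {\bf Laurent expansion} of $f\in\calm_\F$ {\bf supported on $\cc$} is an expression $f=\sum_iS_i+h$, where $h\in\calm_{\F,+}$ and the $S_i$ are finitely many polar germs supported on $\cc$, no two of which have proportional denominators.
\end{defn}

Proportional denominators have the same linear factors up to scalars. So a linear combination of polar germs with proportional denominators is either zero or a polar germ with such a denominator. By {\bf collecting terms} in a sum of polar germs, we mean adding up those with proportional denominators and omitting the zeros.

The next theorem recovers~\cite[Theorem~4.15 and Corollary~3.7]{GPZ}.

\begin{theorem}
\label{thm:laurent}
Let $f\in\calm_\F$.
\begin{enumerate}
\item The germ $f$ has a Laurent expansion supported on some properly positioned family of simplicial $\F$-cones contained in $\mathbf P$.
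\item It has at most one Laurent expansion supported on any given properly positioned family.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $f=g/(L_1\cdots L_N)$ with $g\in\calm_{\F,+}$. We may assume $N\geq1$. By Lemmas~\ref{lem:frac}(a) and~\ref{lem:subd}, $f$ is an $\F$-linear combination of germs $g/\Mr$ whose cones $\cone{M_1,\cdots,M_n}$ belong to one fan $\cc$ of simplicial $\F$-cones in $\mathbf P$. A fan contains the faces of its cones. So it remains to apply Lemma~\ref{lem:frac}(b) to each of these germs and to collect terms.

(b) Subtract two expansions and collect terms. The polar germs that remain form a projectively properly positioned family with holomorphic sum. By Theorem~\ref{thm:main}, this family is empty. So the two expansions have the same polar germs, and then the same holomorphic part.
\end{proof}

\section{Gradings and the polar splitting}
\label{sec:grading}

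We close with the decompositions of $\calm_\F$. For a nonzero subspace $U$ of $V$ spanned by vectors of $V_\F$ and for $p\geq1$, let $\calm_{\F,U}^p$ be the $\F$-span of the polar germs whose denominator $\Ls$ satisfies $\lin(\vec L)=U$ and $|\vec s|=p$.

\begin{theorem}
\label{thm:grading}
We have $\calm_\F=\calm_{\F,+}\oplus\bigoplus_{U,p}\calm_{\F,U}^p$.
\end{theorem}

\begin{proof}
The summands span $\calm_\F$ by Theorem~\ref{thm:laurent}(a). Suppose that a finite sum $\sum f_{U,p}$ with $f_{U,p}\in\calm_{\F,U}^p$ is holomorphic. Write each $f_{U,p}$ as a sum of polar germs of span $U$ and degree $p$, and apply Lemma~\ref{lem:subd} to all their denominators at once. Spans and degrees are preserved, so the numerators remain orthogonal to the denominators. Each $f_{U,p}$ thus becomes a sum of polar germs of the same span and degree, all supported on one properly positioned family. Collect terms within each $f_{U,p}$. Denominators belonging to different pairs $(U,p)$ are not proportional, so by Theorem~\ref{thm:main} no term remains. Hence every $f_{U,p}$ is zero.
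\end{proof}

Grouping the summands by $p$, by $U$ or by $\dim U$ gives the other gradings of~\cite[Theorem~5.3]{GPZ}. For a fixed hyperplane arrangement, the grading by $U$ is also a theorem of Berline and Vergne~\cite[Theorem~7.3]{BV}. Grouping all the polar summands together gives~\cite[Corollary~4.18]{GPZ}.

\begin{coro}
Let $\calm_{\F,-}$ be the $\F$-span of all polar germs. Then $\calm_\F=\calm_{\F,+}\oplus\calm_{\F,-}$.
\end{coro}

\end{document}
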